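\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[hyphens]{url}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=(\roman*),leftmargin=*}
\setlist[itemize]{leftmargin=2em}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\M}{\mathscr{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Jf}{\mathcal{J}_{\mathrm{f}}}
\newcommand{\Js}{\mathcal{J}_{\mathrm{s}}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\apd}{\mathsf{apd}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\elim}{\mathsf{elim}}
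\newcommand{\yo}{\mathbf{y}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\con}[1]{\mathsf{#1}}
\newcommand{\tprod}{{\textstyle\prod}}
\newcommand{\tsum}{{\textstyle\sum}}

\title{Semantics of higher inductive-recursive types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An \emph{inductive-recursive definition} generates a small type together with a function from it into a possibly large type.
The basic example is a universe of codes with its decoding function.
It has been an open problem to model such definitions in the presence of the univalence axiom, with or without path constructors.

We give a schema of \emph{higher inductive-recursive definitions}, allowing parameters, several sorts indexed over one another, and infinitary constructors of every dimension.
We then determine exactly when the univalent universes in a Grothendieck $(\infty,1)$-topos are closed under them.
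If the topos is nontrivial and $\kappa$ is a sufficiently large inaccessible cardinal, then the universe of $\kappa$-small types is closed under all such definitions, with judgmental computation rules, if and only if $\kappa$ is a Mahlo cardinal.

In particular, univalence is consistent with higher induction-recursion, relative to Mahlo cardinals, and the inductively generated univalent universes proposed by Altenkirch and Shulman exist in these models.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Induction-recursion is the principle that a type can be generated inductively while a function on it is defined recursively, with the constructors allowed to refer to the function.
Dybjer~\cite{Dyb00} isolated it as the pattern behind Martin-L\"of's universes and their variants, and it is part of the proof assistant Agda.

For instance, let $\UU$ be a universe and $B:\UU$.
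We can generate a type $U:\UU$ of codes, together with a decoding function $T:U\to\UU$, by the clauses
\begin{equation}\label{eq:tarski}
\begin{aligned}
\con{base}&:U, & T(\con{base})&\equiv B,\\
\con{pi}&:\tprod_{y:U}(Ty\to U)\to U,\qquad & T(\con{pi}(y,z))&\equiv\tprod_{x:Ty}T(zx).
\end{aligned}
\end{equation}
The strength of the principle comes from the requirement that $U$ be small although the codomain of $T$ is not.
If $U$ may be as large as that codomain, the definition reduces to an ordinary inductive family~\cite{HMG13}.
With $U$ small, the principle makes $\UU$ an external Mahlo universe~\cite{DS03}, and the set-theoretic model of Dybjer and Setzer~\cite{DS99} accordingly uses a Mahlo cardinal.

From the viewpoint of homotopy type theory~\cite{Uni13}, the universe~\eqref{eq:tarski} has a defect: distinct codes can have equivalent decodings, so it is not univalent.
In 2014 Altenkirch~\cite{Alt14} and Shulman~\cite{Shu14} proposed to repair this with path constructors such as
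\[ \con{un}:\tprod_{y,y':U}(Ty\simeq Ty')\to\Id_U(y,y'). \]
The result is a \emph{higher inductive-recursive type}.
The arguments of the new constructor refer to $T$, and $T$ must in turn be defined on the new paths, using the univalence of $\UU$.

There are by now good semantics for the other ingredients of homotopy type theory.
Lumsdaine and Shulman~\cite{LS20} constructed higher inductive types in a wide class of model categories, and Shulman~\cite{Shu19} constructed univalent universes in all Grothendieck $(\infty,1)$-toposes.
Cubical models have universes closed under higher inductive types~\cite{CHM18,CH19,CHS26}, and Uemura~\cite{Uem24} studied finitary higher inductive types in $(\infty,1)$-categories.
Induction-recursion falls outside these results.
Higher inductive-recursive types are among the open problems of~\cite[\S1]{LS20}, and the list~\cite{nLab} asks whether inductive-recursive types, higher or not, exist in univalent models at all.
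We know of no earlier proof that univalence is consistent with large induction-recursion.

This paper answers the question.

\begin{thm}\label{thm:intro}
Every nontrivial Grothendieck $(\infty,1)$-topos is presented by a model category $\M$ for which there is a cardinal $\lambda_0$ with the following property.
Interpret univalent universes $\UU_0,\UU_1,\dots$ in $\M$ using inaccessible cardinals $\lambda_0<\kappa_0<\kappa_1<\cdots$.
Then $\UU_n$ is closed under all the higher inductive-recursive definitions of \S\ref{sec:sig}, with judgmental computation rules, if and only if $\kappa_n$ is Mahlo.
\end{thm}

There are four difficulties in proving such a theorem.
\begin{enumerate}
\item\label{d:syntax} We need a notion of higher inductive-recursive definition.
  The boundary of a path constructor mentions earlier constructors, and may be well-typed only because of the equations for $T$ on them.
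\item\label{d:fib} The decoding $T:U\to\UU$ cannot be interpreted by a fibration, since that would force $U$ to be large.
  So we cannot simply do homotopy theory with fibrant objects over $\UU$.
\item\label{d:size} The arities of the constructors are generated along with the type.
  Thus there is no small bound, known in advance, on the length of a transfinite construction.
\item\label{d:param} The context of parameters is usually large, and fibrant replacement over a large base does not preserve smallness of fibers.
  Nor can we just replace the result by an equivalent small type, since that would lose the judgmental equations.
\end{enumerate}

After preliminaries in \S\ref{sec:topos} and a warm-up in \S\ref{sec:warm}, we deal with~\ref{d:syntax} in \S\ref{sec:sig}.
We use a small language of signatures in the style of Kaposi and Kov\'acs~\cite{KK20}, in which every expression now carries a decoding.
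In \S\ref{sec:alg} we deal with~\ref{d:fib}, by showing that algebras have a good homotopy theory even though their decodings are not fibrations.
In \S\ref{sec:large} we adapt the method of~\cite{LS20} to build an algebra $L$ that satisfies the induction principle but may be large.

In \S\ref{sec:mahlo} we solve~\ref{d:size} over a small base, by carrying the Mahlo argument of~\cite{DS99} over to presheaves.
In \S\ref{sec:small} we solve~\ref{d:param}.
First, univalence turns the result of \S\ref{sec:mahlo} into the statement that $L$ is \emph{equivalent} to a small fibration $M$.
Then we generate the algebra a second time, now freely making it an acyclic fibration over $M$.
This structure is local on the base, so a second use of the Mahlo argument shows that the new algebra is strictly small.
In \S\ref{sec:tt} we return to type theory and give two applications.
In \S\ref{sec:converse} we prove that the Mahlo hypothesis is necessary, and \S\ref{sec:summary} summarizes the results.

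The idea of adjoining uniform fillers as extra constructors comes from cubical models~\cite{CHM18,CH19} and from Swan's W-types with reductions~\cite{Swa18}.
A different passage from homotopy-initial algebras to W-types in a model category appears in~\cite{Che22}.
Small induction-recursion in Grothendieck $1$-toposes is used in~\cite{Gra22}.

\begin{rmk}
As in~\cite{LS20,Shu19}, a ``model'' means a strict algebraic model of type theory, and we do not discuss the initiality of syntax.
We work in ZFC, with large cardinal hypotheses stated where they are used.
\end{rmk}

Some questions remain.
\begin{itemize}
\item Our construction is classical, so it gives no sharp bound on the proof-theoretic strength of higher induction-recursion.
\item We interpret a schema, as in~\cite{Dyb00}.
  For the closed axiomatization~\cite{DS99}, in which definitions are themselves elements of a type, we obtain the required types only up to equivalence (Theorem~\ref{thm:codes}).
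\item As in~\cite{Dyb00}, the codomain of a recursive function must be given beforehand.
  We do not treat functions into the types being defined, such as a substitution operation defined simultaneously with a syntax.
\end{itemize}

\section{Presheaf model toposes}\label{sec:topos}

\begin{defn}
A \textbf{presheaf model topos} is a type-theoretic model topos $\M$, in the sense of~\cite[\S6]{Shu19}, whose underlying category is the category of presheaves on a small category $\cC$.
\end{defn}

\begin{eg}\label{eg:all}
Simplicial sets form a presheaf model topos.
More generally, \cite[Theorem 11.1]{Shu19} presents any Grothendieck $(\infty,1)$-topos by a type-theoretic model topos, namely a left exact localization of the injective model structure on simplicial presheaves over a small simplicial category.
Such simplicial presheaves are ordinary presheaves on a category whose objects are pairs $(x,[n])$.
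Hence every Grothendieck $(\infty,1)$-topos is presented by a presheaf model topos.
\end{eg}

We write $\yo k$ for the presheaf represented by $k\in\cC$, and $|Y|$ for the cardinality of $\coprod_kY(k)$.
An object $Y$ is \textbf{$\kappa$-small} if $|Y|<\kappa$.
A map $Y\to B$ is \textbf{$\kappa$-small} if every element of every $B(k)$ has fewer than $\kappa$ preimages.
We use the following properties of a presheaf model topos.
The first is part of the definition.
The others follow from~\cite[Theorem 5.22]{Shu19}, which provides fibrant univalent universes for arbitrarily large regular cardinals, including all sufficiently large inaccessibles.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} $\M$ is a combinatorial, right proper, simplicial model category.
  Its cofibrations are the monomorphisms, and its simplicial copowers are stable under pullback.
\item\label{M2} Every fibration is a pullback of a fibration with fibrant codomain.
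\item\label{M3} There is a cardinal $\lambda_0$ such that, for each inaccessible $\kappa>\lambda_0$, there is a univalent fibration with fibrant base $\UU^\kappa$ whose pullbacks are exactly the $\kappa$-small fibrations.
\end{enumerate}

By~\ref{M1}, dependent product along a fibration is a right Quillen functor.
Also, simplicial path objects in any slice are exponentials by the interval $I=1\otimes\Delta^1$.

Fix sets of generating cofibrations and generating acyclic cofibrations.
We enlarge $\lambda_0$ so that it is infinite and bounds $|I|$, the number of morphisms and of sieves in $\cC$, the number of these generators, and the cardinalities of their codomains.
We fix an inaccessible $\kappa>\lambda_0$ and say \textbf{small} for $\kappa$-small.
Small maps are stable under pullback, and if $gf$ is small then so is $f$.
The small object argument factors a map between small objects through a small object.

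Our type theory has $\Sigma$-types, a unit type and $\Pi$-types (with $\eta$-rules), identity types, and univalent universes $\UU_0,\UU_1,\dots$ closed under these.
We suppress the coercions associated with universes.
Following~\cite[\S\S5--6]{LS20}, we take as primitive the dependent identity types $\Id^e_B(u,v)$ of paths over $e$, with reflexivity terms $\refl'$.
We also take as primitive the actions $\ap_f$ and $\apd_f$ of non-dependent and dependent functions on paths, with $\ap_f(\refl)\equiv\refl$ and $\apd_f(\refl)\equiv\refl'$.
These primitives are all definable up to homotopy.
They let us state judgmental rules for path constructors, and they do not occur in the rules for ordinary inductive-recursive types.

Given inaccessibles $\lambda_0<\kappa_0<\kappa_1<\cdots$, this theory has a model in $\M$; see~\cite[Theorem 6.3 and Appendix A]{Shu19} and~\cite[\S\S5--6]{LS20}.
We need only the following description of it.
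Contexts are objects, types present fibrations, terms are sections, and judgmental equality of terms is equality of sections.
The $\Sigma$- and $\Pi$-types are the categorical ones, and $\UU_n$ is $\UU^{\kappa_n}$.
Identity types are simplicial path objects, and $\Id^e_B(u,v)$ consists of the paths from $u$ to $v$ in the total space of $B$ that lie over $e$.
Reflexivity terms are constant paths, and $\ap_f$ and $\apd_f$ are postcomposition with $f$.

We call a fibration \textbf{essentially small} if it is weakly equivalent over its base to a small fibration.
Univalence enters the construction through the next lemma.

\begin{lem}\label{lem:ess}
A fibration $p:Y\to B$ is essentially small if either
\begin{enumerate}
\item\label{ess:local} its pullback along every map $\Delta\to B$ with $\Delta$ small is essentially small, or
\item\label{ess:we} its pullback along some weak equivalence $B'\to B$ is essentially small.
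\end{enumerate}
\end{lem}
\begin{proof}
Let $P\to B$ be the fibration interpreting $\sum_{A:\UU^\kappa}(Y_b\simeq A)$.
A pullback of $p$ is essentially small just when the corresponding pullback of $P$ has a section.
By univalence $P$ is a family of propositions, so a pullback of $P$ has a section just when it is an acyclic fibration.
In case~\ref{ess:local}, it follows that $P\to B$ lifts against the generating cofibrations, since their codomains are small.
In case~\ref{ess:we}, $P\to B$ is a weak equivalence by right properness and 2-out-of-3.
So in both cases $P\to B$ is an acyclic fibration.
\end{proof}

\section{Universes of codes}\label{sec:warm}

As a warm-up, we describe informally what our construction does with~\eqref{eq:tarski}.
The context of parameters is $\Gamma=(B:\UU)$, which is a large object.
An algebra consists of an object $X$ over $\Gamma$, a map $\tau:X\to\UU^\kappa$, and operations
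\[ 1\to X\qquad\text{and}\qquad \tsum_{y:X}X^{\tau y}\to X \]
in $\M/\Gamma$ that satisfy the equations of~\eqref{eq:tarski} strictly.
We want $X\to\Gamma$ to be a small fibration.

We cannot also ask for $X\to\Gamma\times\UU^\kappa$ to be a fibration.
In simplicial sets, for example, the component of $\UU^\kappa$ containing a nonempty Kan complex has at least $\kappa$ vertices, and a fibration that hits one of them hits them all.

So we first generate an algebra $L$ freely from $\con{base}$, $\con{pi}$, and fillers making $L\to\Gamma$ a fibration.
We define $\tau$ on these fillers by using chosen fillers in $\UU^\kappa$.
The fibers of $L\to\Gamma$ need not be small, because a filler over one simplex of $\Gamma$ contributes new elements over its faces.
Nevertheless, we will show that after a modification of $L$ there is an acyclic fibration $L\to M$, where $M\to\Gamma$ is a small fibration.
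The object $M$ need not be an algebra.

We then generate a second algebra $H$, together with a map $H\to L$, from $\con{base}$, $\con{pi}$, and one further constructor.
This constructor extends any partial element of a fiber of $H\to M$ to a total element.
It makes $H\to M$ an acyclic fibration, so that $H\to\Gamma$ is a fibration equivalent to $L$.
All three constructors act fiberwise over $\Gamma$, so the size of $H$ can be estimated one fiber at a time.

\section{Signatures}\label{sec:sig}

Fix a context $\Gamma$ of parameters and a universe $\UU=\UU_n$.
We call the types and terms of the ambient type theory, or of a model of it, \textbf{external}.
As in~\cite{KK20}, we write declarations in a language that enforces strict positivity.
To express recursion, we accompany each inductive variable $y$ by an external variable $\ol y$, standing for the value of the recursive function at $y$.
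External expressions may mention $\ol y$, but not $y$.

\begin{defn}\label{def:sig}
A \textbf{signature} $\Sigma$ over $\Gamma$ is a finite list of declarations of the following two kinds, each written in the language determined by the preceding ones.
\begin{itemize}
\item A \textbf{sort} $U$ is declared by a local context $\Theta_U$ and an external type $D_U$, of any size, in context $\Gamma,\ol{\Theta_U}$.
\item A \textbf{constructor} $c$ is declared by a local context $\Theta_c$, a positive type $\Theta_c\vdash a_c$, and an external term $\Gamma,\ol{\Theta_c}\vdash d_c:\ol{a_c}$.
\end{itemize}
The language has local contexts $\Theta$, positive types $\Theta\vdash a$, and terms $\Theta\vdash t:a$.
Each has a \textbf{decoding}, which is respectively an external telescope $\ol\Theta$ over $\Gamma$, an external type $\Gamma,\ol\Theta\vdash\ol a$, and an external term $\ol t:\ol a$.
They are generated as follows.
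\begin{enumerate}
\item The \textbf{local contexts} are the empty one, $(\Theta,x:A)$ for an external type $\Gamma,\ol\Theta\vdash A:\UU$, and $(\Theta,y:a)$ for a positive type $\Theta\vdash a$.
  Their decodings are the empty telescope, $(\ol\Theta,x:A)$, and $(\ol\Theta,\ol y:\ol a)$.
\item The \textbf{positive types} in context $\Theta$ are $U(\theta)$ for a sort $U$ and a substitution $\theta:\Theta\to\Theta_U$; $\prod_{x:A}b$ for a positive type $\Theta,x:A\vdash b$; and $\Id_b(t,u)$ for terms $t,u$ of a positive type $b$.
  Their decodings are shown in Figure~\ref{fig:clauses}.
\item The \textbf{terms} are the variables $y$; $c(\theta):a_c[\theta]$ for $\theta:\Theta\to\Theta_c$; abstractions $\lambda x.t$; applications $te$ to external terms $e$; and $\refl_t$.
  Their decodings are $\ol y$, $d_c[\ol\theta]$, $\lambda x.\ol t$, $\ol te$, and $\refl_{\ol t}$.
\end{enumerate}
A substitution $\theta$ is a well-typed list of external terms and terms, and substituting $t$ for $y$ also substitutes $\ol t$ for $\ol y$.
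Expressions are identified up to the laws of substitution, the $\beta$- and $\eta$-rules, and judgmental equality of their external parts.
\end{defn}

We often omit variable names, writing $(\Theta,A)$ and $(\Theta,a)$.

\begin{figure}
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|llll}
a & \ol a & T_a(z) & a^\bullet(z) & E_a(z)\\\hline
U(\theta) & D_U[\ol\theta] & T_U(\theta,z) & P_U(\theta^\bullet,z) & \elim_U(\theta,z)\\
\prod_{x:A}b & \prod_{x:A}\ol b & \lambda x.T_b(zx) & \prod_{x:A}b^\bullet(zx) & \lambda x.E_b(zx)\\
\Id_b(t,u) & \Id_{\ol b}(\ol t,\ol u) & \ap_{T_b}(z) & \Id^z_{b^\bullet}(t^\bullet,u^\bullet) & \apd_{E_b}(z)
\end{array}
\]
\caption{Operations on positive types}\label{fig:clauses}
\end{figure}

A signature determines the following rules.
The \textbf{formation, introduction and decoding rules} add, in the order of the declarations, constants and equations
\begin{align*}
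\Gamma,\theta:\Theta_U&\vdash U(\theta):\UU, &
\Gamma,\theta:\Theta_U,z:U(\theta)&\vdash T_U(\theta,z):D_U[T\theta],\\
\Gamma,\theta:\Theta_c&\vdash c(\theta):a_c, &
\Gamma,\theta:\Theta_c&\vdash T_{a_c}(c(\theta))\equiv d_c[T\theta].
\end{align*}
Here $T_a:a\to\ol a$ is defined in Figure~\ref{fig:clauses}, and $T\theta$ results from applying these functions to the positive entries of $\theta$.
Expressions of the language are read as ordinary ones by replacing each $\ol y$ with $T_a(y)$.
This is well-typed because the earlier equations imply $T_a(t)\equiv\ol t$ for every term $t$, by induction on $t$.

For the \textbf{elimination and computation rules}, fix any universe $\UU_m$.
Let $\Theta^\bullet$ result from $\Theta$ by inserting a variable $y^\bullet:a^\bullet(y)$ after each $y:a$, where $a^\bullet$ is as in Figure~\ref{fig:clauses}.
Let $V$ be the extension of $\Gamma$ by a \textbf{motive} for each sort and a \textbf{method} for each constructor, in order:
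\[ P_U:\tprod_{\Theta_U^\bullet}\,U(\theta)\to\UU_m,\qquad m_c:\tprod_{\Theta_c^\bullet}\,a_c^\bullet(c(\theta)). \]
Here $t^\bullet:a^\bullet(t)$ is $y^\bullet$ for a variable, and otherwise is given by
\[ c(\theta)^\bullet=m_c(\theta^\bullet),\qquad(\lambda x.t)^\bullet=\lambda x.t^\bullet,\qquad(te)^\bullet=t^\bullet e,\qquad(\refl_t)^\bullet=\refl'_{t^\bullet}, \]
where $\theta^\bullet$ is the list $\theta$ with $t^\bullet$ inserted after each positive entry $t$.
We add constants and equations
\begin{align*}
V,\theta:\Theta_U,z:U(\theta)&\vdash\elim_U(\theta,z):P_U(E\theta,z),\\
V,\theta:\Theta_c&\vdash E_{a_c}(c(\theta))\equiv m_c(E\theta),
\end{align*}
where $E\theta$ extends $\theta$ by substituting $E_a(y)$ for each $y^\bullet$.
Again the earlier equations imply that $E_a(t)\equiv t^\bullet$ under this substitution, which makes the later ones well-typed.

\begin{defn}
In a model, $\UU$ is \textbf{closed under $\Sigma$} if all these constants, for every $m$, can be interpreted so that the equations hold.
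\end{defn}

The parameters, motives and methods are arguments of the constants.
Their instances in other contexts are therefore obtained by substitution, and are automatically strictly stable.

\begin{eg}
Call a signature \textbf{ordinary} if it has a single sort and its positive types do not involve $\Id$.
These signatures express Dybjer's schema~\cite{Dyb00}, including its indexed form.
For~\eqref{eq:tarski}, $\Theta_U$ is empty, $D_U=\UU$, and
\[ \Theta_{\con{pi}}=(y:U,\ z:\tprod_{x:\ol y}U),\qquad a_{\con{pi}}=U,\qquad d_{\con{pi}}=\tprod_{x:\ol y}\ol zx. \]
From now on we display a constructor as $c:\Theta_c\to a_c$, followed by ${}\mapsto d_c$.
\end{eg}

\begin{eg}\label{eg:hiru}
Take as parameters a family $A_0:\UU$, $B_0:A_0\to\UU$, and an operator on families.
The latter assigns to each $A:\UU$ and $B:A\to\UU$ a type $\Phi(A,B):\UU$ and a family $\Psi(A,B):\Phi(A,B)\to\UU$.
Declare one sort $U$ with $D_U=\UU$, and constructors
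\begin{align*}
\con{gen}&:(x:A_0)\to U &&\mapsto B_0x,\\
\con{op}&:(y:U,\ z:\ol y\to U,\ x:\Phi(\ol y,\ol z))\to U &&\mapsto\Psi(\ol y,\ol z)(x),\\
\con{un}&:(y:U,\ y':U,\ e:\ol y\simeq\ol{y'})\to\Id(y,y') &&\mapsto\con{ua}(e),\\
\con{coh}&:(y:U)\to\Id(\con{un}(y,y,\mathrm{id}),\refl_y) &&\mapsto\eta_{\ol y}.
\end{align*}
Here $\con{ua}$ and $\eta_A:\Id(\con{ua}(\mathrm{id}_A),\refl_A)$ come from the univalence of $\UU$.
This is a version of the universes of~\cite{Alt14,Shu14}.
Suitable operators give closure under $\Pi$, $\Sigma$, identity types, and so on.
\end{eg}

\begin{rmk}
The language has no eliminator for identity types, but path algebra can be declared in it.
For example, to use concatenation in later boundaries, we declare
\begin{align*}
\con{cat}&:(y,y',y'':U,\ p:\Id(y,y'),\ q:\Id(y',y''))\to\Id(y,y''),\\
\con{unit}&:(y,y':U,\ p:\Id(y,y'))\to\Id(\con{cat}(p,\refl),p),
\end{align*}
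decoded by concatenation and its unit law.
By path induction, the type of such pairs of operations on any type is contractible, and so is the type of pairs of methods for any motive.
Thus $\con{cat}$ agrees with concatenation, and the eliminator requires no new information.
\end{rmk}

\section{Algebras in model categories}\label{sec:alg}

From here through \S\ref{sec:small}, $\Gamma$ is any object of $\M$, not necessarily fibrant, and $\Sigma$ is a signature over $\Gamma$ in the model, for the universe $\UU^\kappa$.
We identify an external telescope with the object that interprets it.
In particular, we have fibrations $D_U\to\ol{\Theta_U}\to\Gamma$.
We use the extensional type theory of the presheaf category, in which equality is strict and families need not be fibrations.

\begin{defn}\label{def:alg}
We define the category $\Alg(\Sigma)$ of \textbf{$\Sigma$-algebras} by induction on $\Sigma$.
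Simultaneously we assign to each algebra $X$, naturally in $X$,
\begin{itemize}
\item an object $X\Theta$ with a map $\tau:X\Theta\to\ol\Theta$, for each local context $\Theta$;
\item a family $X_a$ over $X\Theta$ with maps $\tau:X_a(\xi)\to\ol a(\tau\xi)$, for each $\Theta\vdash a$;
\item a section $Xt$ of $X_a$ lying over $\ol t$, for each term $t:a$, and hence a map $X\theta$ for each substitution $\theta$.
\end{itemize}
The empty signature has just one algebra.
Declaring a sort $U$ adds an object $X_U$ with a map to $X\Theta_U\times_{\ol{\Theta_U}}D_U$; we also regard $X_U$ as a family over $X\Theta_U$.
A morphism $f:X\to Y$ then includes a map $f_U:X_U\to Y_U$ over $f_{\Theta_U}$ and over $D_U$.
Declaring a constructor $c$ adds a section $Xc$ of $X_{a_c}$ lying over $d_c$, which morphisms must preserve.
The empty local context is sent to $\Gamma$, and
\begin{align*}
X(\Theta,A)&=\tsum_{\xi:X\Theta}A(\tau\xi), & X_{U(\theta)}(\xi)&=X_U(X\theta(\xi)),\\
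X(\Theta,a)&=\tsum_{\xi:X\Theta}X_a(\xi), & X_{\prod_Ab}(\xi)&=\tprod_{x:A(\tau\xi)}X_b(\xi,x),
\end{align*}
\[ X_{\Id_b(t,u)}(\xi)=\{\,p:I\to X_b(\xi)\mid p(0)=Xt(\xi),\ p(1)=Xu(\xi)\,\}. \]
On products and paths, both $\tau$ and morphisms act by postcomposition.
Terms are interpreted using projections, the sections $Xc$, abstraction, application, and constant paths.
These clauses respect substitution and the $\beta$- and $\eta$-rules.
\end{defn}

The $D_U$ and $d_c$ form an algebra $D$ with $D\Theta\cong\ol\Theta$, since the external $\Pi$-types and identity types are interpreted by the same clauses.
It is the terminal algebra.
Everything in Definition~\ref{def:alg} commutes with pullback along any $\sigma:\Delta\to\Gamma$, so an algebra $X$ yields a $\Sigma[\sigma]$-algebra $X[\sigma]$.

We recall that comma categories, inserters and equifiers formed from accessible functors are accessible, with accessible projections, and that a complete accessible category is locally presentable~\cite[2.43, 2.72, 2.76, 2.47]{AR94}.

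\begin{lem}\label{lem:lp}
The category $\Alg(\Sigma)$ is locally presentable.
Each functor $X\mapsto X\Theta$ from $\Alg(\Sigma)$ to $\M/\ol\Theta$ is accessible and preserves limits.
\end{lem}
\begin{proof}
We induct on $\Sigma$.
Declaring a sort forms the comma category of the identity of $\M/D_U$ over the functor $X\mapsto X\Theta_U\times_{\ol{\Theta_U}}D_U$.
Declaring a constructor inserts a map $X\Theta_c\to d_c^*X(\Theta_c,a_c)$ in $\M/\ol{\Theta_c}$, and then equifies to make it a section.
By induction, the functors involved are accessible and preserve limits.
So the new category is accessible and complete, and its projections are accessible and preserve limits.

For the second claim, we induct on the clauses of Definition~\ref{def:alg}.
Each builds the new functor from earlier ones by finite limits, together with pullbacks and dependent products along maps that do not depend on $X$.
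For instance, a point of $X(\Theta,\prod_Ab)$ over $(\rho,g)$ consists of a point $\xi$ of $X\Theta$ over $\rho$ and, for each $x:A(\rho)$, a point of $X(\Theta,A,b)$ over $(\rho,x,gx)$ that projects to $\xi$.
Identity types are similar, with $I$ in place of $A$ and two further equations.
All these operations are accessible and preserve limits.
\end{proof}

The following notions are modelled on Reedy fibrations of inverse diagrams~\cite{Shu15}.

\begin{defn}
An algebra $X$ is \textbf{typal} if each $X_U\to X\Theta_U$ is a fibration, and \textbf{small} if each of these maps is small.
Given $f:X\to Y$ and $\Theta\vdash a$, the \textbf{gap map} $\hat f_a:X_a\to f^*Y_a$ is the induced map over $X\Theta$, where $f^*$ is pullback along $f_\Theta$.
In particular, each sort has a gap map
\[ \hat f_U:X_U\to f^*Y_U=X\Theta_U\times_{Y\Theta_U}Y_U. \]
We call $f$ a \textbf{fibration} (or \textbf{acyclic fibration}) if each $\hat f_U$ is one.
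\end{defn}

Being typal does not require $X\to D$ to be a fibration.

\begin{lem}\label{lem:gap}
Let $f:X\to Y$ be a morphism of algebras.
\begin{enumerate}
\item\label{gap:typal} If $X$ is typal, then all the maps $X(\Theta,a)\to X\Theta$ and $X\Theta\to\Gamma$ are fibrations.
\item\label{gap:fib} If all the $\hat f_U$ are fibrations, then so are all the $\hat f_a$ and $f_\Theta$.
  The same holds for acyclic fibrations and for monomorphisms.
\item\label{gap:we} If $X$ and $Y$ are typal, then the following are equivalent: all the $\hat f_U$ are weak equivalences; all the $f_\Theta$ are; all the $f_U$ are.
\end{enumerate}
\end{lem}
\begin{proof}
Part~\ref{gap:typal} holds because fibrations are closed under pullback, composition, dependent product along fibrations, and the formation of path objects.

For the other parts, we have the following descriptions.
\begin{itemize}
\item $\hat f_{U(\theta)}$ is the pullback of $\hat f_U$ along $X\theta$.
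\item $\hat f_{\prod_Ab}$ is the image of $\hat f_b$ under dependent product along the fibration $X(\Theta,A)\to X\Theta$.
  This uses that $f$ commutes with $\tau$, so that the products in $X$ and $Y$ have the same index.
\item $\hat f_{\Id_b(t,u)}$ is a pullback of the pullback corner map of $\hat f_b$ with $\partial\Delta^1\to\Delta^1$, formed in $\M/X\Theta$.
\item $f_{(\Theta,A)}$ is the pullback of $f_\Theta$ along $Y(\Theta,A)\to Y\Theta$.
\item $f_{(\Theta,a)}$ is $\hat f_a$ followed by the pullback of $f_\Theta$ along $Y(\Theta,a)\to Y\Theta$.
\end{itemize}
Each class in~\ref{gap:fib} is closed under these operations, so~\ref{gap:fib} follows by induction on $a$ and then on $\Theta$.

For~\ref{gap:we}, suppose that all the $\hat f_U$ are weak equivalences.
Weak equivalences between fibrations over a base are preserved by pullback, by dependent product along a fibration, and by forming paths between corresponding sections.
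Hence all the $\hat f_a$ are weak equivalences.
By the last two descriptions and right properness, so are all the $f_\Theta$, and these include the $f_U$.
Conversely, suppose that all the $f_U$ are weak equivalences.
By induction on the signature, $f_{\Theta_U}$ is one too.
Hence so is $f^*Y_U\to Y_U$ by right properness, and then so is $\hat f_U$ by 2-out-of-3.
\end{proof}

We call a morphism of typal algebras an \textbf{equivalence} if it satisfies the conditions in~\ref{gap:we}.
Equivalences satisfy 2-out-of-3, and a fibration that is an equivalence is an acyclic fibration.
The domain of a fibration with typal codomain is typal.
Fibrations compose, since the gap map of $gf$ is that of $f$ followed by a pullback of that of $g$.
By Lemma~\ref{lem:lp}, pullbacks of algebras are computed separately at each $\Theta$.
So the gap maps of a pullback of $f$ are pullbacks of those of $f$, and fibrations are stable under pullback.

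\begin{lem}\label{lem:fact}
Every morphism $f:X\to Y$ of typal algebras factors as an equivalence $j:X\to C$ followed by a fibration $p:C\to Y$.
\end{lem}
\begin{proof}
We induct on $\Sigma$, arranging that each $j_U$ is an acyclic cofibration.
For a sort $U$, factor the induced map $X_U\to C\Theta_U\times_{Y\Theta_U}Y_U$ as an acyclic cofibration $j_U:X_U\to C_U$ followed by a fibration $\hat p_U$.
The object $C_U$ maps to $D_U$ through $Y_U$.

For a constructor $c$, consider the square
\[
\begin{tikzcd}[column sep=huge]
X\Theta_c \ar[r,"j\circ Xc"] \ar[d,"j"'] & C(\Theta_c,a_c) \ar[d,"\hat p_{a_c}"]\\
C\Theta_c \ar[r,"{(1,\,Yc\circ p)}"'] \ar[ur,dashed] & C\Theta_c\times_{Y\Theta_c}Y(\Theta_c,a_c).
\end{tikzcd}
\]
It commutes because $f$ preserves $c$.
By Lemma~\ref{lem:gap}, its left side is a monomorphism and a weak equivalence, and its right side is a fibration.
Let $Cc$ be a diagonal filler.
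The two triangles say that $Cc$ is a section preserved by $j$ and $p$, and it lies over $d_c$ because $Yc$ does.
\end{proof}

\section{Large inductive algebras}\label{sec:large}

\begin{defn}
A typal algebra $X$ is \textbf{inductive} if every fibration $C\to X$ has a section in $\Alg(\Sigma)$.
\end{defn}

This is the analogue of the typal initial algebras of~\cite{LS20}; the name is borrowed from~\cite{AGS17}.
As in~\cite{LS20}, we construct inductive algebras by treating chosen fillers as algebraic structure.
We need this construction twice, so we state it generally.

Let $\cJ$ be a small category with a functor to the arrow category $\M^\to$.
Following Garner~\cite{Gar09}, a \textbf{$\cJ$-structure} on a map $p$ is a choice of diagonal filler for every square from an object of $\cJ$ to $p$, compatible with the morphisms of $\cJ$.
A square between structured maps is a \textbf{$\cJ$-morphism} if it preserves the chosen fillers.
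The following facts are immediate.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} A pullback $p'$ of a structured map $p$ has a unique structure making $p'\to p$ a $\cJ$-morphism.
  A square into $p'$ is a $\cJ$-morphism if its composite into $p$ is.
\item\label{L2} A composite $pq$ of structured maps is structured, by lifting first against $p$ and then against $q$.
  The square $(q,1):pq\to p$ is a $\cJ$-morphism.
\item\label{L3} The forgetful functor from structured maps to $\M^\to$ creates limits.
\end{enumerate}

We use two such categories.
The first is the discrete category $\Jf$ of generating acyclic cofibrations.
A map admits a $\Jf$-structure just when it is a fibration.
The second is the category $\Js$ of sieves $\varphi\subseteq\yo k$ and pullback squares between them.
A $\Js$-structure is a uniform trivial fibration structure in the sense of~\cite{GS17}, and the next lemma is well known.

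\begin{lem}\label{lem:unif}
A map $p:Y\to B$ admits a $\Js$-structure if and only if it is an acyclic fibration.
\end{lem}
\begin{proof}
Suppose given a structure and a lifting problem for a monomorphism $K\subseteq K'$.
Send each $x:\yo k\to K'$ to the chosen filler of the induced problem for $x^*K\subseteq\yo k$.
By compatibility this is natural in $k$, and it solves the problem.

Conversely, the lifting problems of sieves against $p$ form a presheaf $Y^+$ over $B$, in which those with maximal sieve form a copy of $Y$.
A $\Js$-structure is the same as a retraction $Y^+\to Y$ over $B$, and one exists if $p$ is an acyclic fibration.
\end{proof}

\begin{defn}
A \textbf{$\cJ$-frame} on an algebra $Y$ consists of, for each sort $U$, a factorization $Y_U\to M_U\to Y\Theta_U$ and a $\cJ$-structure on $Y_U\to M_U$.
A \textbf{framed algebra} over $Y$ is a morphism $f:X\to Y$, with $\cJ$-structures on the induced maps $X_U\to f^*M_U$, such that each square
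\[
\begin{tikzcd}
X_U \ar[r] \ar[d] & Y_U \ar[d]\\
f^*M_U \ar[r] & M_U
\end{tikzcd}
\]
is a $\cJ$-morphism.
Morphisms of framed algebras are morphisms over $Y$ that induce $\cJ$-morphisms.
\end{defn}

By~\ref{L1}, frames and framed algebras can be pulled back along any $\sigma:\Delta\to\Gamma$.

\begin{lem}\label{lem:framed}
For any $\cJ$-frame on $Y$, there is an initial framed algebra $f:X\to Y$.
Moreover, if the gap maps $\hat p_U$ of a morphism $p:C\to X$ all admit $\cJ$-structures, then $p$ has a section.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:lp}, the functors $\Alg(\Sigma)/Y\to\M^\to$ sending $f$ to $X_U\to f^*M_U$ are accessible and preserve connected limits.
The category of framed algebras is obtained from $\Alg(\Sigma)/Y$ by inserting a set of operations between accessible set-valued functors, from squares to diagonals, and then imposing a set of equations.
Hence it is accessible.
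A limit over $Y$ is a connected limit of algebras, so by~\ref{L3} this category is also complete.
It is therefore locally presentable, and has an initial object.

Now choose $\cJ$-structures on the $\hat p_U$.
The map $C_U\to p^*f^*M_U$ is $\hat p_U$ followed by a pullback of $X_U\to f^*M_U$.
By~\ref{L1} and~\ref{L2}, $C$ becomes a framed algebra and $p$ a morphism of framed algebras.
Since $X$ is initial, $p$ has a section.
\end{proof}

\begin{cor}\label{cor:large}
Give the terminal algebra $D$ a $\Jf$-frame, by taking $M_U=\ol{\Theta_U}$ and choosing $\Jf$-structures on the fibrations $D_U\to\ol{\Theta_U}$.
Then the initial framed algebra $L$ over $D$ is inductive.\qed
\end{cor}

The construction of $L$ does not commute with pullback.
The next two results will show that it does so up to equivalence.

\begin{lem}\label{lem:unique}
Any morphism $f:X\to Y$ between inductive algebras is an equivalence.
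\end{lem}
\begin{proof}
By Lemma~\ref{lem:fact}, write $f=pj$, with $j:X\to C$ an equivalence and $p$ a fibration.
Let $s$ be a section of $p$, and write $s=qk$, with $k:Y\to P$ an equivalence and $q:P\to C$ a fibration.
The pullback of $q$ along $j$ has a section, so $qg=j$ for some $g$.
Since $qg=j$ and $pqk=1$, each $q_U$ has both a right and a left inverse in the homotopy category of $\M$.
Thus $q$ is an equivalence, and hence so are $p$ and $f$.
\end{proof}

The next proof uses two ideas from~\cite[\S11]{LS20}, namely representing objects for lifts of structure and pushforward along fibrations.

\begin{thm}\label{thm:stable}
If $X$ is inductive, then so is $X[\sigma]$ for any $\sigma:\Delta\to\Gamma$.
\end{thm}
\begin{proof}
Clearly $X[\sigma]$ is typal.
Let $p:C\to X[\sigma]$ be a fibration.

Suppose first that $\sigma$ is a fibration.
We define an algebra $C'$ over $X$ such that $C'\Theta\to X\Theta$ is the dependent product of $C\Theta\to X[\sigma]\Theta$ along $X[\sigma]\Theta\to X\Theta$.
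Thus, if $\xi:X\Theta$ lies over $\gamma:\Gamma$, a point of $C'\Theta$ over $\xi$ is a family of points $\xi_\delta:C\Theta$ over $(\delta,\xi)$, indexed by the $\delta:\Delta$ over $\gamma$.
We take this as the definition at the sorts, and let the constructors act pointwise in $\delta$.
The description then holds for every $\Theta$, by induction on the clauses of Definition~\ref{def:alg}.
Indeed, products over $\delta$ distribute over dependent sums and commute with products and paths, while the external types $A(\tau\xi_\delta)=A(\tau\xi)$ do not depend on $\delta$.

The fiber of the gap map of $C'\to X$ at a sort $U$, over $((\xi_\delta)_\delta,z)$, is the product over $\delta$ of the fibers of $\hat p_U$ over $(\xi_\delta,z)$.
So this gap map is the dependent product of a pullback of $\hat p_U$ along a pullback of $\sigma$, and is a fibration.
Hence $C'\to X$ has a section.
Pulling it back along $\sigma$ and composing with the evaluation morphism $C'[\sigma]\to C$ gives a section of $p$.

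For general $\sigma$, it now suffices to find a factorization $\sigma=\pi\rho$, with $\pi:V\to\Gamma$ a fibration, and a fibration $q:G\to X[\pi]$ whose pullback along $\rho$ is isomorphic to $p$.
We build these by induction on $\Sigma$, starting from $V=\Gamma$.
At each step we give a fibration $V'\to V$ and a lift of $\rho$ to $V'$, and pull back to $V'$ everything built so far.

For a sort $U$, let $Z=q^*X[\pi]_U$.
By Lemma~\ref{lem:gap}, $Z\to V$ is a fibration, and $\rho^*Z$ is the codomain of $\hat p_U$.
By~\ref{M2}, $\hat p_U$ is the pullback of a fibration $\widetilde W\to W$, with $W$ fibrant, along some $\chi:\rho^*Z\to W$.
Let $V'$ be the exponential $(V\times W)^Z$ in $\M/V$, which is a fibration over $V$.
Then $\chi$ determines the lift of $\rho$, and we let $G_U$ be the pullback of $\widetilde W$ along the evaluation map $V'\times_VZ\to W$.

For a constructor $c$, let $N\to G\Theta_c$ be the pullback of the fibration $\hat q_{a_c}$ along $(1,X[\pi]c\circ q)$.
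Its sections are the interpretations of $c$ in $G$ that are preserved by $q$.
Let $V'$ be the dependent product of $N$ along the fibration $G\Theta_c\to V$.
Then $Cc$ determines the lift of $\rho$, and we let $Gc$ be the generic section of $N$ over $V'$.
\end{proof}

\section{Mahlo cardinals}\label{sec:mahlo}

Recall that the inaccessible cardinal $\kappa$ is \textbf{Mahlo} if every closed unbounded subset of $\kappa$ contains a regular cardinal.
In this section $\cJ$ is $\Jf$ or $\Js$, and $f:X\to Y$ is a framed algebra for some $\cJ$-frame on $Y$.

A \textbf{subfamily} $S$ of $X$ consists of arbitrary subobjects $S_U\subseteq X_U$.
It is \textbf{small} if all the objects $S_U$ are.
For $z:X_a(\xi)$, we define an internal predicate $z\in S$ by induction on $a$.
If $a=U(\theta)$ it means $z\in S_U$; if $a$ is a product it means $\forall x.\,zx\in S$; and if $a$ is an identity type it means $\forall i.\,z(i)\in S$.
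Let $S\Theta\subseteq X\Theta$ be the subobject of lists all of whose positive entries are in $S$.

\begin{defn}\label{def:closed}
A subfamily $S$ is \textbf{closed} if the following hold for all sorts $U$ and constructors $c$.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} The projection $X_U\to X\Theta_U$ maps $S_U$ into $S\Theta_U$.
\item\label{C2} The section $Xc$ maps $S\Theta_c$ into $S(\Theta_c,a_c)$.
\item\label{C3} If a square from an object of $\cJ$ to $X_U\to f^*M_U$ has its top side landing in $S_U$ and its bottom side in $S\Theta_U\times_{Y\Theta_U}M_U$, then its chosen filler lands in $S_U$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:minimal}
If $X$ is the initial framed algebra and $S$ is closed, then $S_U=X_U$ for all $U$.
\end{lem}
\begin{proof}
We show by induction on $\Sigma$ that the $S_U$ are the sorts of a subalgebra $X'$ of $X$.
If this holds for an initial segment of $\Sigma$, then the clauses of Definition~\ref{def:alg} give $X'\Theta=S\Theta$ for all local contexts of that segment.
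So~\ref{C1} or~\ref{C2} says exactly that the next declaration restricts to $X'$.
By~\ref{C3}, $X'$ is a framed subalgebra.
Its inclusion has a section by initiality, and is therefore invertible.
\end{proof}

The following is a presheaf version of the argument of Dybjer and Setzer~\cite{DS99}.

\begin{thm}\label{thm:mahlo}
Suppose that $\kappa$ is Mahlo, that $\Gamma$ is a small object, and that the maps $M_U\to Y\Theta_U$ are small.
Then every framed algebra $X$ has a small closed subfamily.
\end{thm}
\begin{proof}
Let $\cT$ be the least set of local contexts that contains all the $\Theta_U$ and $(\Theta_c,a_c)$, and is closed under deleting the last entry and under
\[ (\Theta,\tprod_Ab)\mapsto(\Theta,A,b),\qquad(\Theta,\Id_b(t,u))\mapsto(\Theta,b). \]
Ignore terms, and give weight $1$ to each entry and each $\Id$, and weight $2$ to each $\prod$.
These operations then decrease weight, so $\cT$ is finite and we can argue by induction on weight.

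We first describe $S\Theta$ externally.
Let $(\xi,z)\in X(\Theta,\prod_Ab)(k)$, and let $K(\xi)$ be the set of pairs $(h,x)$ where $h:k'\to k$ is a morphism of $\cC$ and $x$ is an element of $A$ over $\tau(\xi h)$.
Then $z$ is determined by its \emph{values}, which are elements of $X(\Theta,A,b)$ indexed by $K(\xi)$.
The pair $(\xi,z)$ lies in $S(\Theta,\prod_Ab)$ just when $\xi\in S\Theta$ and all the values lie in $S(\Theta,A,b)$.
Moreover,
\begin{equation}\label{eq:arity}
|K(\xi)|\le\lambda_0\cdot|S(\Theta,A)|\qquad\text{whenever }\xi\in S\Theta.
\end{equation}
The same description applies to $(\Theta,\Id_b(t,u))$.
In that case the values lie in $X(\Theta,b)$ and are indexed by the pairs $(h,i)$ with $i\in I(k')$, of which there are at most $\lambda_0$.

\emph{Claim 1: if $S$ is small, then so is $S\Theta$ for all $\Theta\in\cT$.}
The empty context gives $\Gamma$.
The map $S(\Theta,A)\to S\Theta$ is small, and $S(\Theta,U(\theta))$ embeds in $S\Theta\times S_U$.
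The other two cases follow from the description by values, since $\kappa$ is inaccessible.

\emph{Claim 2: let $\mu>\lambda_0$ be regular, and let $S$ be the union of a $\mu$-directed collection of subfamilies $S^\alpha$ with $|S^\alpha\Theta|<\mu$ for all $\alpha$ and all $\Theta\in\cT$.
Then $S\Theta=\bigcup_\alpha S^\alpha\Theta$ for all $\Theta\in\cT$.}
Only products and identity types need an argument.
Given $(\xi,z)\in S(\Theta,\prod_Ab)$, by induction $\xi$ lies in some $S^\alpha\Theta$.
Applying~\eqref{eq:arity} to $S^\alpha$ gives $|K(\xi)|<\mu$.
By induction, each value of $z$ lies in some $S^\beta(\Theta,A,b)$.
By $\mu$-directedness, a single member of the collection serves for $\xi$ and all the values.
Identity types are treated in the same way.

The small subfamilies form a $\kappa$-directed collection whose union is $X$.
So by the two claims, for $\Theta\in\cT$, each element of $X\Theta$ lies in $S\Theta$ for some small $S$.

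Now we define an increasing sequence of small subfamilies $S^\alpha$ for $\alpha<\kappa$, starting from the empty one and taking unions at limits.
By Claim~1 and the smallness of $M_U\to Y\Theta_U$, fewer than $\kappa$ elements and squares satisfy the hypotheses of \ref{C1}--\ref{C3} for $S^\alpha$.
By the previous paragraph, each of the corresponding conclusions holds for some small subfamily.
So we can choose a small $S^{\alpha+1}\supseteq S^\alpha$ for which they all hold.

By Claim~1, the limit ordinals $\mu>\lambda_0$ such that $|S^\alpha\Theta|<\mu$ for all $\alpha<\mu$ and $\Theta\in\cT$ form a closed unbounded subset of $\kappa$.
Choose a regular cardinal $\mu$ in it.
By Claim~2, every element satisfying the hypothesis of \ref{C1} or \ref{C2} for $S^\mu$ already does so for some $S^\alpha$ with $\alpha<\mu$.
The same holds for the squares in~\ref{C3}, since the domains and codomains of the maps in $\cJ$ have at most $\lambda_0$ elements.
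The conclusion then holds for $S^{\alpha+1}\subseteq S^\mu$.
Thus $S^\mu$ is closed.
\end{proof}

\begin{rmk}
Claim~2 uses the fact that the arity of each argument depends only on \emph{earlier} arguments.
It would not be enough to know that each step of the generation preserves smallness.
For example, consider the rules on the set $\kappa$ that produce each $\alpha$ from all the $\beta<\alpha$.
They have small arities, and only a small number of them apply to any small subset, but the only closed subset is $\kappa$.
\end{rmk}

\section{Small inductive algebras}\label{sec:small}

In this section $\kappa$ is Mahlo, and $\Gamma$ is again arbitrary.
Let $L$ be the inductive algebra of Corollary~\ref{cor:large}.

\begin{lem}\label{lem:Less}
Each fibration $L_U\to L\Theta_U$ is essentially small.
\end{lem}
\begin{proof}
We use Lemma~\ref{lem:ess}\ref{ess:local}.
A map $\Delta\to L\Theta_U$ with $\Delta$ small factors through $L[\sigma]\Theta_U$, where $\sigma:\Delta\to\Gamma$ is its composite with the projection.
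So it suffices to show that $L[\sigma]_U\to L[\sigma]\Theta_U$ is essentially small.

Let $X$ be the initial framed algebra over $D[\sigma]$, for the pulled-back frame.
It is inductive by Corollary~\ref{cor:large}, and small by Theorem~\ref{thm:mahlo} and Lemma~\ref{lem:minimal}.
Since $L[\sigma]$ is also framed over $D[\sigma]$, there is a morphism $f:X\to L[\sigma]$.
By Theorem~\ref{thm:stable} and Lemma~\ref{lem:unique}, $f$ is an equivalence.
Thus $f_{\Theta_U}$ is a weak equivalence, and the pullback of $L[\sigma]_U$ along it is equivalent, via $\hat f_U$, to the small fibration $X_U\to X\Theta_U$.
Now apply Lemma~\ref{lem:ess}\ref{ess:we}.
\end{proof}

\begin{lem}\label{lem:Lprime}
There is an acyclic fibration $r:L'\to L$ such that each $L'_U\to L'\Theta_U$ factors as an acyclic fibration $L'_U\to M_U$ followed by a small fibration $M_U\to L'\Theta_U$.
\end{lem}
\begin{proof}
We induct on $\Sigma$.
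For a sort $U$, Lemma~\ref{lem:Less} gives a small fibration $M_U\to L'\Theta_U$ and a weak equivalence $w:r^*L_U\to M_U$ over $L'\Theta_U$.
Factor $(1,w)$ as an acyclic cofibration followed by a fibration:
\[ r^*L_U\longrightarrow L'_U\longrightarrow r^*L_U\times_{L'\Theta_U}M_U. \]
Both projections out of $L'_U$ are fibrations, and by 2-out-of-3 they are acyclic.
We take the first of them to be $\hat r_U$.

For a constructor $c$, the gap map $\hat r_{a_c}$ is an acyclic fibration by Lemma~\ref{lem:gap}.
Since all objects are cofibrant, the section $(1,Lc\circ r)$ of its codomain lifts through it, and we take the lift to be $L'c$.
\end{proof}

The induction principle asks for a strict section, so it does not automatically pass along equivalences.
The following criterion says when it does.

\begin{lem}\label{lem:cof}
Let $h:H\to L$ be an equivalence from a typal algebra to an inductive one.
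If every acyclic fibration with codomain $H$ has a section, then $H$ is inductive.
\end{lem}
\begin{proof}
Let $p:C\to H$ be a fibration.
By Lemma~\ref{lem:fact}, write $hp=qj$, with $j$ an equivalence and $q$ a fibration.
Choose a section of $q$, and factor it as an equivalence $k$ followed by a fibration $g$.
Let $Q$ be the pullback of $g$ along $j$:
\[
\begin{tikzcd}
Q \ar[r] \ar[d,two heads] & P \ar[d,two heads,"g"] & L \ar[l,"k"']\\
C \ar[r,"j"] \ar[d,two heads,"p"'] & C' \ar[d,two heads,"q"]\\
H \ar[r,"h"] & L.
\end{tikzcd}
\]
All these algebras are typal.
Each $g_U$ is a fibration, so $Q\to P$ is an equivalence by right properness.
Also $qg$ is an equivalence, because $qgk=1$.
By 2-out-of-3, the fibration $Q\to H$ is an equivalence, and hence an acyclic fibration.
A section of it, followed by $Q\to C$, is a section of $p$.
\end{proof}

\begin{thm}\label{thm:small}
If $\kappa$ is Mahlo, then every signature has a small inductive algebra.
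\end{thm}
\begin{proof}
Take $L'$ and $M_U$ as in Lemma~\ref{lem:Lprime}.
By Lemma~\ref{lem:unif}, we can choose $\Js$-structures on the maps $L'_U\to M_U$, giving a $\Js$-frame on $L'$.
Let $h:H\to L'$ be the initial framed algebra.

Each $H_U\to h^*M_U$ is an acyclic fibration, so $H$ is typal.
The gap map $\hat h_U:H_U\to h^*L'_U$ is a map between acyclic fibrations over $h^*M_U$, so $h$ is an equivalence.
Hence so is $rh:H\to L$.
By Lemmas~\ref{lem:unif} and~\ref{lem:framed}, every acyclic fibration with codomain $H$ has a section.
Therefore $H$ is inductive, by Lemma~\ref{lem:cof}.

It remains to prove that $H$ is small, for which it suffices that each $H_U\to\Gamma$ be small.
So let $\sigma:\Delta\to\Gamma$ with $\Delta$ representable.
We will show that the objects $H[\sigma]_U$ are small.
By Theorem~\ref{thm:mahlo}, the framed algebra $H[\sigma]$ over $L'[\sigma]$ has a small closed subfamily $S$.
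Define a subfamily $S'$ of $H$ by the internal formula
\[ z\in S'_U\iff\forall\delta.\ (\delta,z)\in S_U, \]
where $\delta$ ranges over the fiber of $\sigma$ over the image of $z$ in $\Gamma$.
We claim that $S'$ is closed.

Membership in $S'\Theta$ is defined from the $S'_U$ by conjunction and universal quantification.
Hence $\xi\in S'\Theta$ if and only if $\forall\delta.\,(\delta,\xi)\in S\Theta$.
So \ref{C1} and \ref{C2} for $S$ imply the same conditions for $S'$.

For \ref{C3}, consider a lifting problem for a sieve $\varphi\subseteq\yo k$ that satisfies the hypothesis for $S'$, and let $\ell\in H_U(k)$ be its chosen filler.
We must show that $(\delta,\ell g)\in S_U$ whenever $g:k'\to k$ and $\delta\in\Delta(k')$ are such that $\delta$ and $\ell g$ have the same image in $\Gamma$.
Since fillers are compatible with the morphisms of $\Js$, the element $\ell g$ is the chosen filler of the restricted problem for $g^*\varphi\subseteq\yo k'$.
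Pairing that problem with $\delta$ gives a lifting problem in $H[\sigma]$ that satisfies the hypothesis for $S$, and whose chosen filler is $(\delta,\ell g)$.
Thus $(\delta,\ell g)\in S_U$, and $S'$ is closed.

By Lemma~\ref{lem:minimal}, $S'_U=H_U$.
Therefore $H[\sigma]_U=S_U$, which is small.
\end{proof}

The verification of \ref{C3} is where we need $\Js$ rather than $\Jf$: a restriction of a chosen $\Js$-filler is again a chosen filler.

\section{Induction-recursion in type theory}\label{sec:tt}

We return to the model of \S\ref{sec:topos}.

\begin{thm}\label{thm:tt}
If $\kappa_n$ is Mahlo, then $\UU_n$ is closed under every signature.
\end{thm}
\begin{proof}
Let $\kappa=\kappa_n$, and let $H$ be a small inductive algebra for the signature.
We interpret the constants in the order of their declaration.
We maintain that each local context $\Theta$, read as an ordinary telescope, is interpreted by $H\Theta$, each term $t$ by $Ht$, and each $T_a$ by $\tau$.

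For a sort $U$, choose by~\ref{M3} a map $H\Theta_U\to\UU^\kappa$ classifying $H_U$.
This interprets $U$, and $\tau:H_U\to D_U$ interprets $T_U$.
Interpret a constructor $c$ by $Hc$.
The invariant is preserved because the model interprets products, identity types and $\ap$ by the clauses of Definition~\ref{def:alg}.
The decoding equation holds because $Hc$ lies over $d_c$.

Now fix $m$, and let $\pi:V\to\Gamma$ interpret the context of motives and methods.
We define a $\Sigma[\pi]$-algebra $C$ such that $C\Theta$ is the interpretation of $\Theta^\bullet$ over $V$, with $C_a=\sum_{z:a}a^\bullet(z)$ and $Ct=(t,t^\bullet)$.
We take this as the definition at the sorts and constructors.
It extends to all positive types and terms by the strict isomorphisms
\begin{align*}
\tsum_{z:\prod_Ab}\tprod_{x:A}b^\bullet(zx)&\cong\tprod_{x:A}\tsum_{w:b}b^\bullet(w),\\
\tsum_{z:\Id_b(t,u)}\Id^z_{b^\bullet}(t^\bullet,u^\bullet)&\cong\Id_{\sum_{w:b}b^\bullet(w)}((t,t^\bullet),(u,u^\bullet)),
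\end{align*}
the second of which is the definition of the dependent identity types in $\M$.

Forgetting the variables $y^\bullet$ gives a morphism $C\to H[\pi]$.
Its gap maps are the fibrations interpreting the motives, so by Theorem~\ref{thm:stable} it has a section $s$.
Interpret $\elim_U$ by the last component of $s_U$.
Since $s$ acts on products and paths by postcomposition, induction on $a$ shows that it sends $z:a$ to $(z,E_a(z))$.
In particular $\elim_U$ has the required type, and the computation rule for $c$ says exactly that $s$ preserves $c$.
\end{proof}

The theorem applies to all signatures in the model.
Thus the external types in a signature may themselves have been obtained from earlier signatures.

We give two consequences of the rules, both proved inside type theory.
The first is that Example~\ref{eg:hiru} does what it was designed to do.
It yields a univalent form of the Mahlo principle.

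\begin{thm}\label{thm:hiru}
Suppose that $\UU$ is closed under the signature of Example~\ref{eg:hiru}.
Then for any family in $\UU$ and any operator on families, there is a \emph{univalent} family $T:U\to\UU$, with $U:\UU$, that contains the given family and is closed under the operator.
\end{thm}
\begin{proof}
Only univalence needs proof.
Let $\phi:\Id_U(y,y')\to(Ty\simeq Ty')$ send $p$ to $\con{idtoeqv}(\ap_T(p))$.
The decoding equation for $\con{un}$ gives $\phi(\con{un}(y,y',e))\equiv\con{idtoeqv}(\con{ua}(e))$, which equals $e$.
To see that $\con{un}(y,y',\phi(p))=p$, we may assume by path induction that $p$ is $\refl_y$.
Then $\phi(p)\equiv\mathrm{id}$, and $\con{coh}(y)$ is the required path.
\end{proof}

The second concerns the closed axiomatization of~\cite{DS99,DS03}, in which a definition is specified by an element of a type of codes.
Assume that all the universes are closed under all signatures, so that in particular we have ordinary inductive families.
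Let $\UU=\UU_n$, and let $D$ be a type in some universe.
Let $\con{Code}$ be the large inductive type with constructors $\iota(d)$ for $d:D$, and $\nu(A,B,f)$ for
\[ A:\UU,\qquad B:A\to\UU,\qquad f:\tprod_{a:A}(Ba\to D)\to\con{Code}. \]
The two non-base constructors of Dybjer and Setzer correspond to the cases $Ba=\mathbf 0$ and $A=\mathbf 1$.

By recursion, a code $\phi$ determines a type $S_\phi$ of shapes, types of positions $P_\phi(s):\UU$, inputs $r_\phi(s):P_\phi(s)\to D$, and outputs $t_\phi(s):D$.
For $\iota(d)$ there is one shape, with no positions and with output $d$.
For $\nu(A,B,f)$, a shape is a triple $(a,g,s)$ with $g:Ba\to D$ and $s:S_{fag}$.
Its positions are $Ba+P_{fag}(s)$, its inputs are $[g,r_{fag}(s)]$, and its output is $t_{fag}(s)$.
Let $W_\phi$ be the large inductive family over $D$ with constructor
\[ \con{sup}:\tprod_{s:S_\phi}\big(\tprod_{p:P_\phi(s)}W_\phi(r_\phi(s)p)\big)\to W_\phi(t_\phi(s)). \]
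Under the translation of~\cite{HMG13}, the type defined by $\phi$ is $\sum_{d:D}W_\phi(d)$, with the first projection as its decoding.
What has to be shown is that it is small.

\begin{thm}\label{thm:codes}
For a variable $\phi:\con{Code}$, the type $\widetilde W=\sum_{d:D}W_\phi(d)$ is equivalent to a type in $\UU$.
\end{thm}
\begin{proof}
A \emph{state} is a code $\psi$ together with a function
\[ k:\tprod_{s:S_\psi}\big(\tprod_{p:P_\psi(s)}W_\phi(r_\psi(s)p)\big)\to\widetilde W. \]
For a state $\omega=(\psi,k)$, we define by cases on $\psi$ types $Z_\omega,A_\omega:\UU$, a family $B_\omega:A_\omega\to\UU$, a function $\con{out}_\omega:Z_\omega\to\widetilde W$, and states $\con{next}_\omega(a,h)$ for $a:A_\omega$ and $h:B_\omega a\to\widetilde W$.
If $\psi=\iota(d)$, then $A_\omega=\mathbf 0$ and $Z_\omega=\mathbf 1$, and $\con{out}_\omega$ is the value of $k$ at its unique argument.
If $\psi=\nu(A,B,f)$, then $Z_\omega=\mathbf 0$, $A_\omega=A$, $B_\omega=B$, and
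\[ \con{next}_\omega(a,h)=\big(fah_1,\ \lambda s\,w.\ k\,(a,h_1,s)\,[h_2,w]\big), \]
where $h_1,h_2$ are the two components of $h$.

Declare a sort $U$ decoding to $\widetilde W$, a sort $Q$ decoding to the type of states, and constructors
\begin{align*}
\con{start}&:Q &&\mapsto(\phi,\ \lambda s\,w.\,(t_\phi(s),\con{sup}(s,w))),\\
\con{step}&:(q:Q,\ a:A_{\ol q},\ z:B_{\ol q}a\to U)\to Q &&\mapsto\con{next}_{\ol q}(a,\ol z),\\
\con{stop}&:(q:Q,\ x:Z_{\ol q})\to U &&\mapsto\con{out}_{\ol q}(x).
\end{align*}
By a \emph{name} for an element of $\widetilde W$, or for a state, we mean a point of the fiber of $T_U$ or $T_Q$ over it.

By induction on $\psi$, we construct a name for $k\,s\,w$ from a name for $(\psi,k)$ and names for all the $(r_\psi(s)p,wp)$.
For $\iota(d)$ we use $\con{stop}$.
For $\nu(A,B,f)$ and $s=(a,g,s')$, we apply $\con{step}$ to $a$ and to the names at the positions in $Ba$.
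By function extensionality this names the state
\[ (fag,\ \lambda s''w'.\ k\,(a,g,s'')\,[w\circ\con{inl},w']), \]
and we apply the inductive hypothesis to $s'$ and $w\circ\con{inr}$.

Using $\con{start}$, induction on $W_\phi$ now assigns a name to every element of $\widetilde W$.
Thus $\widetilde W$ is a retract of $U:\UU$.
Finally, a retract of a type in $\UU$ is equivalent to a type in $\UU$, by the splitting of idempotents~\cite{Shu16}; see~\cite{dJE23}.
\end{proof}

\section{An inductive-recursive type requiring a Mahlo cardinal}\label{sec:converse}

We now prove the converse of Theorem~\ref{thm:tt}.
That induction-recursion has Mahlo strength is known from~\cite{DS03}.
The point here is to recover the Mahlo property of the cardinal $\kappa=\kappa_n$ from closure of its universe in an arbitrary topos, where types need not have cardinalities.

We use one ordinary signature $\Sigma_0$.
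Its parameters are
\[ K:\UU_{n+1},\qquad N,F:K\to\UU_n,\qquad R:\UU_n\to\UU_n,\qquad\rho:\tprod_{A:\UU_n}RA\to K. \]
It has one sort $U$, with $D_U=\UU_n$, and constructors
\begin{align*}
\con{one}&:U &&\mapsto\mathbf 1,\\
\con{jump}&:(y:U,\ x:R\ol y)\to U &&\mapsto F(\rho x),\\
\con{sum}&:(y:U,\ x:R\ol y,\ z:N(\rho x)\to U)\to U &&\mapsto\tsum_{w:N(\rho x)}\ol zw.
\end{align*}

Call an object $W$ \textbf{empty} if $\emptyset\to W$ is a weak equivalence, and call $\M$ \textbf{nontrivial} if $1$ is not empty.
In an $(\infty,1)$-topos, coproducts are disjoint and stable under pullback~\cite[Theorem 6.1.0.6]{Lur09}.
In particular, any object mapping to an empty object is empty, and a coproduct of embeddings is an embedding.
For a set $J$, let $\ul J$ be a fibrant replacement of $\coprod_J1$, obtained by the small object argument.

\begin{lem}\label{lem:hartogs}
Let $A\to\Delta$ be a fibration, let $\alpha$ be an ordinal, and let $E_\alpha\to\Delta$ interpret the type $\con{Emb}(\ul\alpha,A)$ of embeddings.
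If $E_\alpha$ is not empty, then $|\alpha|\le|A|^{\lambda_0}$.
\end{lem}
\begin{proof}
Choose an acyclic fibration to $E_\alpha$ from a cell complex of generating cofibrations.
If all the cells had empty codomain, they would be acyclic cofibrations and $E_\alpha$ would be empty.
So there is a map $W\to E_\alpha$ with $W$ not empty and $|W|\le\lambda_0$.
Evaluating at the points $\beta<\alpha$ gives maps $W\to A$ over $\Delta$.
If two of them were equal, the corresponding points of $\ul\alpha$ would be homotopic over $W$, and $W$ would be empty by disjointness.
Hence $|\alpha|\le|A|^{|W|}\le|A|^{\lambda_0}$.
\end{proof}

\begin{thm}\label{thm:converse}
If $\M$ is nontrivial and $\UU_n$ is closed under $\Sigma_0$, then $\kappa=\kappa_n$ is Mahlo.
\end{thm}
\begin{proof}
Let $C\subseteq\kappa$ be closed and unbounded, and let $f(\alpha)$ be the least infinite element of $C$ above $\alpha$.
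Put $K=\ul\kappa$.
Since $\UU^\kappa$ is fibrant, there are maps $N,F:K\to\UU^\kappa$ sending the point $\alpha$ to $\ul\alpha$ and $\ul{f(\alpha)}$ respectively.

We claim that the fibration $\sum_{\alpha:K}\con{Emb}(N\alpha,A)$ over $A:\UU^\kappa$ is essentially small.
By Lemma~\ref{lem:ess}\ref{ess:local}, we may pull it back to a small $\Delta$, so that the total space of $A$ is small.
It is then equivalent over $\Delta$ to $\coprod_{\alpha<\kappa}E_\alpha$, since coproducts are stable under pullback.
Each $E_\alpha$ is small, and by Lemma~\ref{lem:hartogs} all but fewer than $\kappa$ of them are empty.
A fibrant replacement over $\Delta$ of the coproduct of the remaining ones is the required small fibration.
Let $R:\UU^\kappa\to\UU^\kappa$ classify a small fibration equivalent to $\sum_{\alpha:K}\con{Emb}(N\alpha,A)$, and let $\rho$ be induced by the first projection.

With these parameters we obtain a small fibrant object $U$ and a map $T:U\to\UU^\kappa$.
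Let $\mu$ be the set of $\alpha<\kappa$ such that $\ul\alpha$ embeds in $Ty$ for some $y:1\to U$.
There are fewer than $\kappa$ such $y$, and each $Ty$ is small.
Since $1$ is not empty, Lemma~\ref{lem:hartogs} shows that $\mu$ is bounded in $\kappa$.
It is also downward closed, so it is an ordinal $\mu<\kappa$, and $\con{one}$ shows that $\mu>0$.

Let $\alpha<\mu$, witnessed by $y$.
The embedding gives a point $x$ of $R(Ty)$ with $\rho x$ homotopic to $\alpha$.
Then $T(\con{jump}(y,x))\simeq\ul{f(\alpha)}$, so $f(\alpha)<\mu$.
Thus $\mu$ is a limit of elements of $C$, and so $\mu\in C$.

Suppose in addition that $\beta_\xi<\mu$ for each $\xi<\alpha$, witnessed by $y_\xi$.
The $y_\xi$ determine a map $z:N(\rho x)\simeq\ul\alpha\to U$, and $T(\con{sum}(y,x,z))$ is a homotopy coproduct of the $Ty_\xi$.
So $\ul J$ embeds in it, where $J$ is the disjoint union of the $\beta_\xi$.
Since $\sup_\xi\beta_\xi$ injects into $J$, we conclude that $\sup_\xi\beta_\xi<\mu$.
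Hence $\mu$ is a regular cardinal in $C$.
\end{proof}

This proof does not use the eliminator, and it needs the decoding equations only up to equivalence.

\section{Summary}\label{sec:summary}

Combining Theorems~\ref{thm:tt} and~\ref{thm:converse}, we obtain the following.
Together with Example~\ref{eg:all}, it proves Theorem~\ref{thm:intro}.

\begin{thm}
Let $\M$ be a nontrivial presheaf model topos, with universes $\UU_0,\UU_1,\dots$ interpreted using inaccessible cardinals $\lambda_0<\kappa_0<\kappa_1<\cdots$.
For each $n$, the following are equivalent.
\begin{enumerate}
\item The cardinal $\kappa_n$ is Mahlo.
\item The universe $\UU_n$ is closed under every higher inductive-recursive signature (Definition~\ref{def:sig}), with elimination into all universes, and with judgmental decoding and computation rules for the constructors of every dimension.
\item The universe $\UU_n$ is closed under every ordinary inductive-recursive signature.
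\item The universe $\UU_n$ is closed under the single signature $\Sigma_0$ of \S\ref{sec:converse}.\qed
\end{enumerate}
\end{thm}

\begin{cor}
If there are arbitrarily large Mahlo cardinals, then every Grothendieck $(\infty,1)$-topos is presented by a model of type theory with a sequence of univalent universes, each closed under all higher inductive-recursive definitions.
For the $(\infty,1)$-topos of spaces, infinitely many Mahlo cardinals suffice.
\end{cor}
\begin{proof}
Choose all the $\kappa_n$ to be Mahlo and apply Theorem~\ref{thm:tt}.
In simplicial sets we may take $\lambda_0=\aleph_0$, using the universes of~\cite{KL21}.
\end{proof}

Since the empty type has no points in the simplicial model, univalence together with higher induction-recursion is consistent relative to ZFC with infinitely many Mahlo cardinals.

\begin{thebibliography}{HMG{\etalchar{+}}13}
\providecommand{\etalchar}[1]{$^{#1}$}

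\bibitem[AR94]{AR94}
Ji\v{r}\'{\i} Ad\'amek and Ji\v{r}\'{\i} Rosick\'y.
\emph{Locally Presentable and Accessible Categories}.
London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.

\bibitem[Alt14]{Alt14}
Thorsten Altenkirch.
Higher inductive-recursive definitions?
Message to the Agda mailing list, 23 May 2014.
\url{https://lists.chalmers.se/pipermail/agda/2014/006715.html}.

\bibitem[AGS17]{AGS17}
Steve Awodey, Nicola Gambino, and Kristina Sojakova.
Homotopy-initial algebras in type theory.
\emph{J. ACM}, 63(6):51:1--51:45, 2017.

\bibitem[CH19]{CH19}
Evan Cavallo and Robert Harper.
Higher inductive types in cubical computational type theory.
\emph{Proc. ACM Program. Lang.}, 3(POPL), 2019.

\bibitem[Che22]{Che22}
El~Mehdi Cherradi.
Interpreting type theory in a quasicategory: a Yoneda approach.
arXiv:2207.01967, 2022.

\bibitem[CHS26]{CHS26}
Thierry Coquand, Jonas H\"ofer, and Christian Sattler.
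Constructive higher sheaf models with applications to synthetic mathematics.
arXiv:2605.15126, 2026.

\bibitem[CHM18]{CHM18}
Thierry Coquand, Simon Huber, and Anders M\"ortberg.
On higher inductive types in cubical type theory.
In \emph{LICS 2018}, pages 255--264, 2018.

\bibitem[dJE23]{dJE23}
Tom de~Jong and Mart\'{\i}n H\"otzel Escard\'o.
On small types in univalent foundations.
\emph{Log. Methods Comput. Sci.}, 19(2), 2023.

\bibitem[Dyb00]{Dyb00}
Peter Dybjer.
A general formulation of simultaneous inductive-recursive definitions in type theory.
\emph{J. Symbolic Logic}, 65(2):525--549, 2000.

\bibitem[DS99]{DS99}
Peter Dybjer and Anton Setzer.
A finite axiomatization of inductive-recursive definitions.
In \emph{TLCA 1999}, Lecture Notes in Comput. Sci. 1581, pages 129--146, 1999.

\bibitem[DS03]{DS03}
Peter Dybjer and Anton Setzer.
Induction-recursion and initial algebras.
\emph{Ann. Pure Appl. Logic}, 124:1--47, 2003.

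\bibitem[GS17]{GS17}
Nicola Gambino and Christian Sattler.
The Frobenius condition, right properness, and uniform fibrations.
\emph{J. Pure Appl. Algebra}, 221(12):3027--3068, 2017.

\bibitem[Gar09]{Gar09}
Richard Garner.
Understanding the small object argument.
\emph{Appl. Categ. Structures}, 17(3):247--285, 2009.

\bibitem[Gra22]{Gra22}
Daniel Gratzer.
An inductive-recursive universe generic for small families.
arXiv:2202.05529, 2022.

\bibitem[HMG$^+$13]{HMG13}
Peter Hancock, Conor McBride, Neil Ghani, Lorenzo Malatesta, and Thorsten Altenkirch.
Small induction recursion.
In \emph{TLCA 2013}, pages 156--172, 2013.

\bibitem[KK20]{KK20}
Ambrus Kaposi and Andr\'as Kov\'acs.
Signatures and induction principles for higher inductive-inductive types.
\emph{Log. Methods Comput. Sci.}, 16(1), 2020.
arXiv:1902.00297.

\bibitem[KL21]{KL21}
Krzysztof Kapulkin and Peter LeFanu Lumsdaine.
The simplicial model of univalent foundations (after Voevodsky).
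\emph{J. Eur. Math. Soc.}, 23(6):2071--2126, 2021.

\bibitem[LS20]{LS20}
Peter LeFanu Lumsdaine and Michael Shulman.
Semantics of higher inductive types.
\emph{Math. Proc. Cambridge Philos. Soc.}, 169(1):159--208, 2020.
arXiv:1705.07088.

\bibitem[Lur09]{Lur09}
Jacob Lurie.
\emph{Higher Topos Theory}.
Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem[nLab]{nLab}
nLab authors.
Open problems in homotopy type theory.
\url{https://ncatlab.org/nlab/show/open+problems+in+homotopy+type+theory}.

\bibitem[Shu14]{Shu14}
Michael Shulman.
Higher inductive-recursive univalence and type-directed definitions.
\url{https://homotopytypetheory.org/2014/06/08/hiru-tdd/}, June 2014.

\bibitem[Shu15]{Shu15}
Michael Shulman.
Univalence for inverse diagrams and homotopy canonicity.
\emph{Math. Structures Comput. Sci.}, 25:1203--1277, 2015.

\bibitem[Shu16]{Shu16}
Michael Shulman.
Idempotents in intensional type theory.
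\emph{Log. Methods Comput. Sci.}, 12(3), 2016.

\bibitem[Shu19]{Shu19}
Michael Shulman.
All $(\infty,1)$-toposes have strict univalent universes.
arXiv:1904.07004, 2019.

\bibitem[Swa18]{Swa18}
Andrew Swan.
W-types with reductions and the small object argument.
arXiv:1802.07588, 2018.

\bibitem[Uem24]{Uem24}
Taichi Uemura.
Higher inductive types in $(\infty,1)$-categories.
arXiv:2410.17615, 2024.

\bibitem[Uni13]{Uni13}
The Univalent Foundations Program.
\emph{Homotopy Type Theory: Univalent Foundations of Mathematics}.
Institute for Advanced Study, 2013.

\end{thebibliography}

\end{document}
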